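\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PBC}{P^{\mathrm{BC}_n}_{(k^n)}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An elementary proof of the affine Jacobi--Trudi identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05; 11P84; 15A15; 33D52}

\begin{abstract}
We give a short proof of Warnaar's affine dual Jacobi--Trudi identity for
Hall--Littlewood polynomials indexed by arbitrary rectangles. The original
proof depends on the theory of affine crystals. Ours uses the Vandermonde
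determinant and the evaluation of a single determinant in two bases. The same
argument proves the six companion identities of types $\mathrm{B}_n$,
$\mathrm{C}_n$ and $\mathrm{BC}_n$ all at once. From these we deduce a seventh
identity conjectured by Warnaar, and recover his $q,t$-Rogers--Ramanujan
identities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The dual Jacobi--Trudi identity and its affine analogues}

Let $x=(x_1,\dots,x_n)$, and let $\la=(\la_1,\la_2,\dots)$ be a partition with
length $l(\la)\leq n$ and conjugate $\la'$. The Schur function indexed by
$\la$ is a ratio of two determinants of order $n$,
\[
s_{\la}(x)=\frac{\det_{1\leq i,j\leq n}\bigl(x_i^{\la_j+n-j}\bigr)}
{\det_{1\leq i,j\leq n}\bigl(x_i^{n-j}\bigr)}.
\]
Define the elementary symmetric functions by
$\prod_{i=1}^n(1+x_iz)=\sum_{r\in\Z}e_r(x)z^r$, so that $e_r(x)$ vanishes
unless $0\leq r\leq n$. For any $k\geq\la_1$, the dual Jacobi--Trudi identity
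replaces the above ratio by one determinant of order $k$:
\begin{equation}\label{Eq_JT}
s_{\la}(x)=\det_{1\leq i,j\leq k}\bigl(e_{\la'_i-i+j}(x)\bigr).
\end{equation}

The Hall--Littlewood polynomial $P_{\la}(x;t)$ is a deformation of
$s_{\la}(x)=P_{\la}(x;0)$. Warnaar \cite{W26} discovered that for rectangular
$\la$ the identity \eqref{Eq_JT} deforms with it, the determinant becoming a
sum over an affine Weyl group. He also conjectured six analogues for the other
classical root systems, and these led him to Rogers--Ramanujan identities with
two free parameters. The six conjectures have since been proved by Fischer,
Gangl, Guti\'errez and Kumari \cite{FGGK26}. The purpose of this paper is to
show that all of these Jacobi--Trudi identities follow from one elementary fact
about determinants.

\subsection{Main results}

Throughout, $k$ is a positive integer and $x_1,\dots,x_n,t$ are
indeterminates. We write $(k^r)$ for the partition with $r$ parts equal to $k$,
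and $\abs{y}=y_1+\dots+y_k$ for $y\in\Z^k$. Our main result is a new proof of
the following theorem.

\begin{Theorem}[{Warnaar \cite[Theorem 1.1]{W26}}]\label{Thm_A}
For every nonnegative integer $r$,
\begin{equation}\label{Eq_A}
P_{(k^r)}(x;t)=\sum_{\substack{y\in\Z^k\\ \abs{y}=0}}\:
\det_{1\leq i,j\leq k}\Bigl(t^{k\binom{y_i}{2}+iy_i}e_{r-i+j-ky_i}(x)\Bigr).
\end{equation}
\end{Theorem}

The proof in \cite{W26} expands the right-hand side in Hall--Littlewood
polynomials. With the help of a formula of Kirillov \cite{Kirillov00}, this
reduces \eqref{Eq_A} to a polynomial identity which was proved for $k=3$ in
\cite{ASW99}, proposed for all $k$ in \cite{W99}, and established by Schilling
and Shimozono \cite{SS00} by means of affine crystals. An elementary proof of
the case $r=n$, in which $P_{(k^r)}(x;t)$ is a monomial, is given in
\cite[Theorem 3.1]{FGGK26}.

Our proof uses none of these results. The generating function of the
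$P_{(k^r)}(x;t)$ for $0\leq r\leq n$ is a determinant of order $n$ divided by
the Vandermonde product. The right-hand side of \eqref{Eq_A} is the constant
term of a determinant of order $k$. We show that both arise from the same
determinant of order $n+k$, which is block triangular in two different bases.

The method is not specific to type $\mathrm{A}$. Let $\PBC(x;t,s_1,s_2)$ be
the $\mathrm{BC}_n$ Hall--Littlewood polynomial of Section~\ref{Sec_BC}. It
gives the $\mathrm{B}_n$ polynomial for $s_2=-1$ and the $\mathrm{C}_n$
polynomial for $s_2=-s_1$. Set
$\dot{e}_r=e_r(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$, and consider the following
six choices of parameters:
\begin{equation}\label{Eq_table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccrrc}
\text{case} & (s_1,s_2) & K & a & \varepsilon & u & c \\ \hline
1 & (0,0) & 2k+2 & 0 & -1 & 1 & 1 \\
2 & (0,-1) & 2k+1 & 1/2 & 1 & -1 & 1 \\
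3 & (-t^{1/2},0) & 2k+1 & 0 & -1 & -1 & 1 \\
4 & (-t^{1/2},-1) & 2k & 1/2 & 1 & 1 & 1 \\
5 & (t^{1/2},-t^{1/2}) & 2k & 0 & -1 & -1 & 1/2 \\
6 & (1,-1) & 2k & 1 & 1 & -1 & 1/2
\end{array}
\end{equation}

\begin{Theorem}[Fischer, Gangl, Guti\'errez and Kumari \cite{FGGK26}]
\label{Thm_BC}
In each of the cases \eqref{Eq_table},
\begin{multline}\label{Eq_BC}
\PBC(x;t,s_1,s_2)\\
=c\sum_{y\in\Z^k}\det_{1\leq i,j\leq k}\Bigl(u^{y_i}
t^{\frac{1}{2}Ky_i^2-(j-a)y_i}
\bigl(\dot{e}_{n-i+j-Ky_i}+\varepsilon\,\dot{e}_{n+i+j-2a-Ky_i}\bigr)\Bigr).
\end{multline}
\end{Theorem}

These are Conjectures 1.2--1.4 of \cite{W26}, with case 5 written in an
equivalent form. The proof in \cite{FGGK26} starts from a determinant of order
$n$ and expands it in classical characters by enumerating orientations of
certain graphs. We start from an equivalent determinant but do not need to
expand it.

A seventh identity is conjectured among the open problems in
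\cite[Section 6]{W26}. We know of no earlier proof, but it follows quickly
from case 6. Let $\ddot{e}_r=e_r(x_1,x_1^{-1},\dots,x_n,x_n^{-1},1)$.

\begin{Corollary}\label{Cor_seven}
We have
\begin{multline*}
\PBC(x;t,t,-1)\\
=\frac{1}{2}\sum_{y\in\Z^k}\det_{1\leq i,j\leq k}\Bigl((-1)^{y_i}
t^{ky_i^2-(j-1)y_i}
\bigl(\ddot{e}_{n-i+j-2ky_i}+\ddot{e}_{n+i+j-2ky_i-1}\bigr)\Bigr).
\end{multline*}
\end{Corollary}

To state the last theorem, let $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and
$\theta(z;p)=(z;p)_{\infty}(p/z;p)_{\infty}$. For a partition $\la$, let
$\abs{\la}$ be the sum of its parts, $m_i(\la)$ the number of parts equal to
$i$, and $o(\la)$ the number of odd parts. We write $\chi$ for the indicator
function, and attach the following data to cases 1--5:
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccc}
\text{case} & \omega_{\la} & b & \vartheta(z) \\ \hline
1 & \chi\bigl(o(\la)=0\bigr) & 1 & \theta(z^2;p) \\
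2 & 1 & 1 & \theta(-z;p)\,\theta(pz^2;p^2) \\
3 & t^{o(\la)/2} & 1 & \theta(-p^{1/2}z;p)\,\theta(z^2;p^2) \\
4 & \prod_{i=1}^{2k-1}(-t^{1/2};t^{1/2})_{m_i(\la)} & 1/2 &
\theta(-z;p^{1/2}) \\
5 & \chi_{\la}\,t^{o(\la)/2}\prod_{i=1}^{2k-1}(t;t^2)_{\lceil m_i(\la)/2\rceil}
& 2 & \theta(z^2;p^2)
\end{array}
\]
Here $\chi_{\la}=\chi(m_i(\la)\text{ is even for all odd }i)$. For
$X=(X_1,\dots,X_k)$, set
\[
\Pi(X;p)=(p^b;p^b)_{\infty}(p;p)_{\infty}^{k-1}\prod_{i=1}^k\vartheta(X_i)
\prod_{1\leq i<j\leq k}\theta(X_j/X_i;p)\,\theta(X_iX_j;p).
\]

\begin{Theorem}[{$q,t$-Rogers--Ramanujan identities
\cite[Theorems 1.5--1.8]{W26}}]\label{Thm_RR}
Let $\sigma\in\{0,1\}$, $p=tq^K$ and $X_i=q^{i-a-\sigma/2}$. In each of the
cases \textup{1--5},
\[
\sum_{\substack{\la\\ \la_1\leq 2k}}q^{(\sigma+1)\abs{\la}/2}\,\omega_{\la}\,
P_{\la}(1,q,q^2,\dots;t)=\frac{\Pi(X;p)}{(1+2a\sigma)(q;q)_{\infty}^k}.
\]
\end{Theorem}

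In case 1 with $\sigma=1$, the product in \cite{W26} has the same factors in a
different order. In case 5, the factor $(p^2;p^2)_{\infty}$ is misprinted as
$(p;p)_{\infty}^2$ in the statement of \cite[Theorem 1.8]{W26}.

\subsection{Outline}

Section~\ref{Sec_SF} contains two determinant formulas for Hall--Littlewood
polynomials and the lemma that transforms them. Theorem~\ref{Thm_A} is proved
in Section~\ref{Sec_A}, using only Lemmas~\ref{Lem_GF} and~\ref{Lem_det}.
Section~\ref{Sec_BCproof} gives the proofs of Theorem~\ref{Thm_BC} and
Corollary~\ref{Cor_seven}. In Section~\ref{Sec_RR} we obtain
Theorem~\ref{Thm_RR} by Warnaar's limiting argument, for which we quote the
bounded Littlewood identities and the Macdonald identities. Two open problems
are mentioned in Section~\ref{Sec_open}.

\section{Symmetric functions}\label{Sec_SF}

We denote the Vandermonde determinant by
\[
\Delta(x)=\det_{1\leq i,j\leq n}\bigl(x_i^{j-1}\bigr)
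=\prod_{1\leq i<j\leq n}(x_j-x_i).
\]

\subsection{Hall--Littlewood polynomials for $\mathrm{GL}(n,\mathbb{C})$}

For $l(\la)\leq n$, let $S_n^{\la}$ be the stabiliser of $(\la_1,\dots,\la_n)$
in the symmetric group $S_n$. The Hall--Littlewood polynomial may be defined by
\cite[Chapter III, (2.2)]{Macdonald95}
\[
P_{\la}(x;t)=\sum_{w\in S_n/S_n^{\la}}w\biggl(x_1^{\la_1}\cdots x_n^{\la_n}
\prod_{\la_i>\la_j}\frac{x_i-tx_j}{x_i-x_j}\biggr).
\]
For $l(\la)>n$ it is zero. When $\la$ is a rectangle, the cosets correspond to
subsets and the definition reads
\begin{equation}\label{Eq_subsets}
P_{(k^{\ell})}(x;t)=\sum_{\substack{I\subseteq\{1,\dots,n\}\\ \abs{I}=\ell}}\:
\prod_{i\in I}x_i^k\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}

\begin{Lemma}\label{Lem_GF}
For $v$ an indeterminate,
\[
\frac{1}{\Delta(x)}
\det_{1\leq i,j\leq n}\bigl(x_i^{j-1}(x_i^k+vt^{j-1})\bigr)
=\sum_{\ell=0}^n v^{n-\ell}\,t^{\binom{n-\ell}{2}}P_{(k^{\ell})}(x;t).
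\]
\end{Lemma}

\begin{proof}
Write the $(i,j)$ entry as $x_i^k\cdot x_i^{j-1}+v\cdot(tx_i)^{j-1}$ and expand
by linearity in the rows. Choosing the first term in the rows $i\in I$ and the
second term in the other rows gives
$v^{n-\abs{I}}\Delta(x')\prod_{i\in I}x_i^k$, where $x'_i=x_i$ for $i\in I$ and
$x'_i=tx_i$ for $i\notin I$. Since
\[
\frac{\Delta(x')}{\Delta(x)}=t^{\binom{n-\abs{I}}{2}}
\prod_{i\in I,\,j\notin I}\frac{x_i-tx_j}{x_i-x_j},
\]
the claim follows from \eqref{Eq_subsets}.
\end{proof}

This is the calculation by which Macdonald writes the generating function of
his difference operators as a determinant
\cite[Chapter VI, Section 3]{Macdonald95}.

\subsection{Hall--Littlewood polynomials for $\mathrm{BC}_n$}\label{Sec_BC}

We need the $\mathrm{BC}_n$ polynomials only for $\la=(k^n)$, where they are
given by \cite[Lemma 2.5]{RW21}
\begin{equation}\label{Eq_signs}
\PBC(x;t,s_1,s_2)=\sum_{\eta\in\{\pm1\}^n}\,\prod_{i=1}^n
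\frac{(1-s_1x_i^{\eta_i})(1-s_2x_i^{\eta_i})}{x_i^{k\eta_i}(1-x_i^{2\eta_i})}
\prod_{1\leq i<j\leq n}
\frac{1-tx_i^{\eta_i}x_j^{\eta_j}}{1-x_i^{\eta_i}x_j^{\eta_j}}.
\end{equation}
Let $A(z)=z^{k-1}(z+s_1)(z+s_2)/(z-z^{-1})$, and for $j\geq1$ define $G_j$ by
\begin{equation}\label{Eq_G}
G_j(z+z^{-1})=A(z)(z+tz^{-1})^{j-1}+A(z^{-1})(z^{-1}+tz)^{j-1}.
\end{equation}
After multiplication by $z-z^{-1}$, the right-hand side is a Laurent polynomial
with leading term $z^{k+j}$ which changes sign under $z\mapsto z^{-1}$. Hence
$G_j$ is a monic polynomial of degree $k+j-1$.

\begin{Lemma}\label{Lem_BC}
Let $\xi_i=-x_i-x_i^{-1}$. Then
\[
\PBC(x;t,s_1,s_2)=\frac{(-1)^{kn}}{\Delta(\xi)}
\det_{1\leq i,j\leq n}\bigl(G_j(\xi_i)\bigr).
\]
\end{Lemma}

\begin{proof}
By \eqref{Eq_G},
$G_j(\xi_i)=\sum_{\eta=\pm1}A(-x_i^{-\eta})(-x_i^{-\eta}-tx_i^{\eta})^{j-1}$.
Linearity in the rows therefore gives a sum of $2^n$ Vandermonde determinants.
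It agrees term by term with \eqref{Eq_signs}, because
\[
A(-X^{-1})=(-1)^k\frac{(1-s_1X)(1-s_2X)}{X^k(1-X^2)},\qquad
\frac{(X^{-1}+tX)-(Y^{-1}+tY)}{(X^{-1}+X)-(Y^{-1}+Y)}=\frac{1-tXY}{1-XY}.
\qedhere
\]
\end{proof}

Up to column operations, this is \cite[Lemma 4.1]{FGGK26}. The case
$s_1=s_2=0$ also appears in Yao's work on coloured partitions
\cite[Section 2]{Yao26}, which makes use of complementary minors as well.

\subsection{A determinant identity}

The next lemma turns determinants of order $n$ into determinants of order $k$.

\begin{Lemma}\label{Lem_det}
Let $\xi_1,\dots,\xi_n$ be distinct elements of a field $\F$, and let
$E(z)=\prod_{i=1}^n(z-\xi_i)$. Let $f_1,\dots,f_k,g_1,\dots,g_n\in\F[z]$ have
degrees $0,1,\dots,k+n-1$ respectively, with the $g_j$ monic. If
$L_1,\dots,L_k$ are linear functionals on $\F[z]$ which vanish on
$g_1,\dots,g_n$, then
\[
\det_{1\leq i,j\leq k}\bigl(L_i(f_jE)\bigr)
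=\det_{1\leq i,j\leq k}\bigl(L_i(f_j)\bigr)\cdot
\frac{(-1)^{kn}}{\Delta(\xi)}\det_{1\leq i,j\leq n}\bigl(g_j(\xi_i)\bigr).
\]
\end{Lemma}

\begin{proof}
By rescaling, we may take the $f_j$ to be monic. Each of the sequences
\[
(f_1,\dots,f_k,g_1,\dots,g_n)\quad\text{and}\quad
(1,z,\dots,z^{n-1},f_1E,\dots,f_kE)
\]
then consists of monic polynomials of degrees $0,1,\dots,k+n-1$, so the two are
related by a unitriangular matrix. Applying $L_1,\dots,L_k$ and the evaluations
at $\xi_1,\dots,\xi_n$ to both sequences gives
\[
\det\begin{pmatrix} L_i(f_j) & 0 \\ * & g_j(\xi_i)\end{pmatrix}
=\det\begin{pmatrix} * & L_i(f_jE) \\ \xi_i^{j-1} & 0\end{pmatrix},
\]
which is the claim.
\end{proof}

We claim no novelty for this lemma. When $g_j=z^{j-1}g$ it expresses the
symmetry of the resultant of $E$ and $g$. In general it is a form of Jacobi's
theorem on complementary minors, and the same duality underlies the dual
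Jacobi--Trudi identities for generalised Schur functions in
\cite{HL18,Macdonald92}. Our contribution is the choice of functionals in the
next two sections.

\section{Proof and consequences of Theorem~\ref{Thm_A}}\label{Sec_A}

\begin{proof}[Proof of Theorem~\ref{Thm_A}]
Let $u$ be an indeterminate, $\F=\mathbb{Q}(x,t,u)$, $v=(-1)^{k-1}u$ and
$d=n-r$. For $1\leq i\leq k$, define a linear functional $L_i$ on
$\F[z,z^{-1}]$ by
\[
L_i(z^m)=\begin{cases}
u^y\,t^{k\binom{y}{2}+(d+i-1)y} & \text{if $m=d+i-1+ky$ with $y\in\Z$},\\
0 & \text{otherwise}.
\end{cases}
\]
Increasing $y$ by one increases the exponent of $t$ by $ky+d+i-1$. Thus
\begin{equation}\label{Eq_rec}
L_i(z^{m+k})=ut^mL_i(z^m)\qquad\text{for all $m\in\Z$},
\end{equation}
and we may apply Lemma~\ref{Lem_det} with
\[
\xi_i=-x_i,\qquad f_j=z^{j-1},\qquad g_j=z^{j-1}(z^k-ut^{j-1}).
\]
We evaluate its three determinants in turn.

First, the coefficient of $z^m$ in $z^{j-1}E(z)=z^{j-1}\prod_{i=1}^n(z+x_i)$ is
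$e_{n+j-1-m}(x)$. For $m=d+i-1+ky$ this is $e_{r-i+j-ky}(x)$. By linearity in
the rows,
\begin{equation}\label{Eq_first}
\det_{1\leq i,j\leq k}\bigl(L_i(f_jE)\bigr)
=\sum_{y\in\Z^k}(ut^{d-1})^{\abs{y}}
\det_{1\leq i,j\leq k}\Bigl(t^{k\binom{y_i}{2}+iy_i}e_{r-i+j-ky_i}(x)\Bigr).
\end{equation}
This is a Laurent polynomial in $u$ whose constant term is the right-hand side
of \eqref{Eq_A}.

Second, for $m\in\Z$ let $W_m=\det_{1\leq i,j\leq k}(L_i(z^{m+j-1}))$. Applying
\eqref{Eq_rec} to the last column of $W_{m+1}$ and moving this column to the
front gives $W_{m+1}=vt^mW_m$. Hence $W_m=v^mt^{\binom{m}{2}}W_0$ for all
$m\in\Z$. Since $W_d$ is the determinant of the identity matrix,
\[
\det_{1\leq i,j\leq k}\bigl(L_i(f_j)\bigr)=W_0=v^{-d}\,t^{-\binom{d}{2}}.
\]

Third, $g_j(\xi_i)=(-1)^{k+j-1}x_i^{j-1}(x_i^k+vt^{j-1})$ and
$\Delta(\xi)=(-1)^{\binom{n}{2}}\Delta(x)$. The signs cancel, and
$(-1)^{kn}\det(g_j(\xi_i))/\Delta(\xi)$ is the left-hand side of the identity
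in Lemma~\ref{Lem_GF}.

Lemma~\ref{Lem_det} therefore gives
\begin{equation}\label{Eq_second}
\det_{1\leq i,j\leq k}\bigl(L_i(f_jE)\bigr)
=\sum_{\ell=0}^n v^{r-\ell}\,t^{\binom{n-\ell}{2}-\binom{n-r}{2}}
P_{(k^{\ell})}(x;t).
\end{equation}
The constant term in $u$ is $P_{(k^r)}(x;t)$. This includes the case $r>n$,
where both are zero. Comparison with \eqref{Eq_first} completes the proof.
\end{proof}

The remaining coefficients in \eqref{Eq_first} and \eqref{Eq_second} evaluate
the sum over any translate of the root lattice.

\begin{Corollary}
For integers $r\geq0$ and $m\leq r$,
\[
\sum_{\substack{y\in\Z^k\\ \abs{y}=m}}\:
\det_{1\leq i,j\leq k}\Bigl(t^{k\binom{y_i}{2}+iy_i}e_{r-i+j-ky_i}(x)\Bigr)
=(-1)^{(k-1)m}\,t^{\binom{m+1}{2}}P_{(k^{r-m})}(x;t).
\]
\end{Corollary}

\begin{proof}
Equate coefficients of $u^m$ and use
$\binom{d+m}{2}-\binom{d}{2}-(d-1)m=\binom{m+1}{2}$.
\end{proof}

The argument of \cite{W26} can now be run backwards. For $\alpha\in\Z^k$, let
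$\mathcal{R}_{\la,\alpha}(t)$ be the coefficient of $P_{\la}$ in the symmetric
function $e_{\alpha_1}\cdots e_{\alpha_k}$. Extracting the coefficient of
$P_{\la}(x;t)$ from \eqref{Eq_A} for $n\geq kr$ gives
\[
\sum_{\substack{y\in\Z^k\\ \abs{y}=0}}\sum_{w\in S_k}\sgn(w)\,
t^{\sum_{i=1}^k\left(k\binom{y_i}{2}+iy_i\right)}
\mathcal{R}_{\la,\alpha(w,y)}(t)=\delta_{\la,(k^r)},
\]
where $\alpha(w,y)_i=r-i+w_i-ky_i$. This is the level-zero identity of
Schilling and Shimozono \cite[equation (6.6)]{SS00} in the form needed in
\cite{W26}, here obtained without crystals.

\section{Proofs of Theorem~\ref{Thm_BC} and Corollary~\ref{Cor_seven}}
\label{Sec_BCproof}

From now on $u=\pm1$ is as in \eqref{Eq_table}, and
$\F=\mathbb{Q}(x,t^{1/2})$.

\begin{proof}[Proof of Theorem~\ref{Thm_BC}]
For $1\leq j\leq k$, define a linear functional $M_j$ on
$\F[z^{1/2},z^{-1/2}]$ by
\[
M_j(z^m)=\begin{cases}
u^y\,t^{\frac{1}{2}Ky^2-(j-a)y} & \text{if $m=j-a-Ky$ with $y\in\Z$},\\
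0 & \text{otherwise}.
\end{cases}
\]
Replacing $y$ by $y-1$ shows that $M_j(z^{m+K/2})=ut^mM_j(z^{m-K/2})$ for
$m\in\frac{1}{2}\Z$. Hence, for every $H\in\F[z^{1/2},z^{-1/2}]$,
\begin{equation}\label{Eq_shift}
M_j\bigl(z^{K/2}H(z)\bigr)=uM_j\bigl(z^{-K/2}H(tz)\bigr).
\end{equation}
Let $B(z)$ be $z-z^{-1}$, $z^{1/2}+z^{-1/2}$ or $1$ according as $a$ is $0$,
$1/2$ or $1$, so that $B(z^{-1})=\varepsilon B(z)$. For a polynomial $f$, put
\[
L_j(f)=M_j\bigl(B(z)f(z+z^{-1})\bigr).
\]

We first show that $L_j$ vanishes on the polynomials \eqref{Eq_G}. Write
$A(z)B(z)=z^{K/2}\psi(z)$. From \eqref{Eq_table},
\[
\psi(z)=\begin{cases}
1 & \text{in cases 1, 2, 6, where $u=-\varepsilon$},\\
z^{1/2}-t^{1/2}z^{-1/2} & \text{in cases 3, 4, where $u=\varepsilon$},\\
z-tz^{-1} & \text{in case 5, where $u=\varepsilon$}.
\end{cases}
\]
In all cases $u\psi(tz)+\varepsilon\psi(z^{-1})=0$. The same relation then
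holds for $H(z)=\psi(z)(z+tz^{-1})^{m-1}$, where $m\geq1$. By \eqref{Eq_G} and
\eqref{Eq_shift},
\begin{align*}
L_j(G_m)&=M_j\bigl(z^{K/2}H(z)+\varepsilon z^{-K/2}H(z^{-1})\bigr)\\
&=M_j\bigl(z^{-K/2}\bigl(uH(tz)+\varepsilon H(z^{-1})\bigr)\bigr)=0.
\end{align*}
Lemmas~\ref{Lem_BC} and~\ref{Lem_det} now show that, for any polynomials $f_i$
of degree $i-1$,
\begin{equation}\label{Eq_master}
\det_{1\leq i,j\leq k}\bigl(L_j(f_iE)\bigr)
=\det_{1\leq i,j\leq k}\bigl(L_j(f_i)\bigr)\,\PBC(x;t,s_1,s_2),
\end{equation}
where
\[
E(z+z^{-1})=\prod_{i=1}^n\bigl(z+z^{-1}+x_i+x_i^{-1}\bigr)
=\sum_{m\in\Z}\dot{e}_{n+m}z^m.
\]

Choose $f_i$ such that $B(z)f_i(z+z^{-1})=z^{i-a}+\varepsilon z^{a-i}$. Then
\[
L_j(f_iE)=\sum_{y\in\Z}u^y\,t^{\frac{1}{2}Ky^2-(j-a)y}
\bigl(\dot{e}_{n-i+j-Ky}+\varepsilon\,\dot{e}_{n+i+j-2a-Ky}\bigr),
\]
so the left-hand side of \eqref{Eq_master} is the sum over $y$ in
\eqref{Eq_BC}. Furthermore,
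$L_j(f_i)=\delta_{i,j}+\varepsilon M_j(z^{a-i})$, and the second term vanishes
unless $K$ divides $i+j-2a$. Since $2-2a\leq i+j-2a\leq 2k-2a$, this happens
only for $i=j=k$ in case 5 and for $i=j=1$ in case 6. Both times the second
term equals $1$. Thus
\begin{equation}\label{Eq_norm}
\det_{1\leq i,j\leq k}\bigl(L_j(f_i)\bigr)=1/c,
\end{equation}
and \eqref{Eq_BC} follows.
\end{proof}

In \cite{FGGK26,W26}, case 5 is stated with $u=c=1$ and with the sum restricted
to even $\abs{y}$. That sum is the average of the unrestricted sums for $u=1$
and $u=-1$. The sum for $u=1$ is a determinant whose last column has entries
\[
\sum_{y\in\Z}t^{ky(y-1)}\bigl(\dot{e}_{n-i+k-2ky}-\dot{e}_{n+i+k-2ky}\bigr).
\]
These vanish, as follows by replacing $y$ by $1-y$ in the second term and using
$\dot{e}_{n+m}=\dot{e}_{n-m}$. The two forms of case 5 therefore agree.

\begin{proof}[Proof of Corollary~\ref{Cor_seven}]
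Take case 6 of Theorem~\ref{Thm_BC} in $n+1$ variables and set $x_{n+1}=1$. By
\eqref{Eq_signs}, the left-hand side becomes $2\PBC(x;t,t,-1)$. On the right,
each $\dot{e}_m$ becomes $\ddot{e}_m+\ddot{e}_{m-1}$. This gives
$\frac{1}{2}\det_{1\leq i,j\leq k}(R_{i,j}+R_{i-1,j})$, where
\[
R_{i,j}=\sum_{y\in\Z}(-1)^y\,t^{ky^2-(j-1)y}
\bigl(\ddot{e}_{n-i+j-2ky}+\ddot{e}_{n+i+j-2ky-1}\bigr).
\]
Since $R_{0,j}=R_{1,j}$, row operations reduce the right-hand side to
$\det_{1\leq i,j\leq k}(R_{i,j})$. Dividing by $2$ gives the result.
\end{proof}

\section{$q,t$-Rogers--Ramanujan identities}\label{Sec_RR}

The passage from Theorem~\ref{Thm_BC} to Theorem~\ref{Thm_RR} is due to Warnaar
\cite[Section 5.1]{W26}, who also gave a second proof by analytic continuation
in $t$. We include the first argument because the freedom to choose the $f_i$
in \eqref{Eq_master} makes his separate determinant transformations for
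$\sigma=1$ unnecessary.

Two known results are required, each valid in cases 1--5. The first is the
bounded Littlewood identity
\begin{equation}\label{Eq_Littlewood}
\sum_{\substack{\la\\ \la_1\leq 2k}}\omega_{\la}P_{\la}(x;t)
=(x_1\cdots x_n)^k\,\PBC(x;t,s_1,s_2).
\end{equation}
Case 1 is due to Stembridge \cite[Theorem 1.2]{Stembridge90}, case 2 to
Macdonald \cite[pp.~232--233]{Macdonald95}, and the other cases to Rains and
Warnaar \cite[Theorems 4.7 and 4.8]{RW21}. The second is the Macdonald identity
\cite{Macdonald72}, written as a determinant (see also \cite{RS06}):
\begin{equation}\label{Eq_Macdonald}
c\det_{1\leq i,j\leq k}\biggl(\,\sum_{y\in\Z}u^y\,p^{\frac{1}{2}Ky^2-(j-a)y}
\bigl(X_i^{i-j+Ky}+\varepsilon X_i^{i+j-2a-Ky}\bigr)\biggr)=\Pi(X;p).
\end{equation}
The affine root systems in the five cases are $\mathrm{C}_k^{(1)}$,
$\mathrm{A}_{2k}^{(2)}$, $\mathrm{A}_{2k}^{(2)}$, $\mathrm{D}_{k+1}^{(2)}$ and
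$\mathrm{A}_{2k-1}^{(2)}$. Compared with the forms displayed in
\cite[Section 5.1]{W26}, we have replaced $y$ by $-y$ in the second term,
negated the variables in cases 2--4, and removed the parity condition in case 5
as in Section~\ref{Sec_BCproof}.

\begin{proof}[Proof of Theorem~\ref{Thm_RR}]
Let $\beta_i=i-a-\sigma/2$, so that $X_i=q^{\beta_i}$. In \eqref{Eq_master} we
now choose $f_i$ such that
\[
B(z)f_i(z+z^{-1})=(z^{1/2}+z^{-1/2})^{\sigma}
\bigl(z^{\beta_i}+\varepsilon z^{-\beta_i}\bigr).
\]
Then $f_1=1+2a\sigma$, and $f_i$ is monic of degree $i-1$ for $i\geq2$. In
cases 1--5 the polynomials in \eqref{Eq_norm} are all monic, so for the present
choice $\det(L_j(f_i))=(1+2a\sigma)/c$. Multiplying \eqref{Eq_master} by
$c(x_1\cdots x_n)^k$ and using \eqref{Eq_Littlewood}, we obtain
\begin{equation}\label{Eq_finite}
(1+2a\sigma)\sum_{\substack{\la\\ \la_1\leq 2k}}\omega_{\la}P_{\la}(x;t)
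=c\det_{1\leq i,j\leq k}
\Bigl(M_j\bigl((z^{\beta_i}+\varepsilon z^{-\beta_i})T_n(z)\bigr)\Bigr),
\end{equation}
where $T_n(z)=(z^{1/2}+z^{-1/2})^{\sigma}\prod_{i=1}^n(1+x_iz)(1+x_i/z)$.

Specialise $x_i=q^{i-1+(\sigma+1)/2}$ and let $n\to\infty$, working with formal
power series in $q^{1/2}$. The coefficient of each power of $q$ in $T_n(z)$ is
a Laurent polynomial in $z^{1/2}$ that is independent of $n$ for large $n$, so
the limit commutes with $M_j$. By the Jacobi triple product identity,
\[
\lim_{n\to\infty}T_n(z)=\frac{1}{(q;q)_{\infty}}
\sum_{m\in\Z+\sigma/2}q^{m^2/2-\sigma/8}z^m.
\]
For $\mu=j-a-Ky$ we have
\[
t^{\frac{1}{2}Ky^2-(j-a)y}\,q^{(\mu\mp\beta_i)^2/2}
=q^{(\beta_i^2+(j-a)^2)/2}\,p^{\frac{1}{2}Ky^2-(j-a)y}X_i^{\mp\mu}.
\]
The $(i,j)$ entry on the right of \eqref{Eq_finite} thus tends to
\[
\frac{q^{(\beta_i^2+(j-a)^2)/2-\sigma/8}}{(q;q)_{\infty}}
\sum_{y\in\Z}u^y\,p^{\frac{1}{2}Ky^2-(j-a)y}
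\bigl(X_i^{a-j+Ky}+\varepsilon X_i^{j-a-Ky}\bigr).
\]
Since $(\beta_i^2+(i-a)^2)/2-\sigma/8=(i-a)\beta_i$, the prefactors contribute
$(q;q)_{\infty}^{-k}\prod_{i=1}^kX_i^{i-a}$ to the determinant. We absorb
$X_i^{i-a}$ into row $i$ and apply \eqref{Eq_Macdonald}. The right-hand side of
\eqref{Eq_finite} then becomes $\Pi(X;p)/(q;q)_{\infty}^k$. By the homogeneity
of $P_{\la}$, the sum on the left becomes the sum in the theorem.
\end{proof}

\section{Open problems}\label{Sec_open}

Warnaar \cite[Section 6]{W26} asks for which values of the parameters one
should expect a Jacobi--Trudi formula for $\PBC(x;t,s_1,s_2)$. For arbitrary
$s_1$ and $s_2$, the functionals that vanish on $G_1,G_2,\dots$ form a space of
dimension $k$ which does not depend on $n$, and \eqref{Eq_master} holds for any
basis of this space. A determinant of order $k$ therefore always exists. In the
cases \eqref{Eq_table}, the symmetry of $\psi$ allows a basis to be obtained
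from the two-term recurrence \eqref{Eq_shift}. We have not classified the
parameters for which an equally explicit basis exists.

A second problem concerns the analogues of \eqref{Eq_A} at positive level
$\ell$, whose Hall--Littlewood expansions are given in \cite[Section 3]{W26} in
terms of level-restricted Kostka polynomials. There the recurrence
\eqref{Eq_rec} has step $k+\ell$, and only $k$ of its $k+\ell$ independent
solutions enter the determinant. We do not know whether these expansions can be
derived in a similarly elementary way.

\end{document}
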